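\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,hyperref}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\ssc}{\ensuremath{\mathtt{SSClass}}}
\newcommand{\cH}{\mathcal{H}}

\title{The Adaptivity Gap of Stochastic Score Classification:\\ Exactly Two for Unit Weights, Below Twenty in General}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic score classification, each of $n$ independent binary tests has a cost and a weight. We must find, at minimum expected cost, which of several intervals contains the total weight of the successful tests. Ghuge, Gupta and Nagarajan showed that testing in a fixed order comes within a large, unspecified constant factor of the best adaptive policy. We give an $O(n\log n)$-time algorithm that brings this factor down to $19.8$. For unit weights and arbitrary costs we obtain the factor $2$. This improves the best previous ratio of $3+2\sqrt2\approx5.83$ and matches a known lower bound, so the adaptivity gap of the unweighted problem is exactly $2$. We also show that the factor $2$ cannot extend to general weights: the adaptivity gap exceeds $5.99$, even for a single halfspace.
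\end{abstract}

\section{Introduction}

The status of a system, or the risk category of a patient, is often decided by a score that adds up the results of many tests. Tests are expensive, and the category is usually settled before all of them have been run. Choosing the order of the tests is therefore an optimization problem. It was formalized by Gkenosis, Grammel, Hellerstein and Kletenik~\cite{GGHK18} as \emph{stochastic score classification}, and it includes the evaluation of $k$-of-$n$ functions, symmetric Boolean functions and halfspaces. See~\cite{Unl25} for a recent survey.

An \emph{adaptive} policy may use the results seen so far to pick the next test. A \emph{non-adaptive} policy follows one list, and uses the results only to decide when to stop. Lists are much easier to store and to execute, so it matters how much more they can cost. The worst-case ratio between the best list and the best adaptive policy is called the \emph{adaptivity gap}~\cite{DGV08}.

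The main theorem of Ghuge, Gupta and Nagarajan~\cite{GGN} says that this gap is bounded by a constant, and that a good list can be found in nearly linear time. The constant is not stated, and following their proof gives a value above $1000$. Small constants have been known only when all weights are equal. In that case the gap was known to lie between $2$~\cite{NRS25} and $3+2\sqrt2$~\cite{PS24}.

In this paper we determine the gap for unit weights, and we place it between $5.99$ and $19.8$ for general weights. All of our upper bounds come with efficient algorithms.

\subsection{Problem Definitions}

We write $[n]=\{1,\dots,n\}$, and $v(S)=\sum_{i\in S}v_i$ for a vector $v$ and a set $S$.

\paragraph{Stochastic Score Classification (\ssc).}
There are $n$ items. Item $i$ has a cost $c_i$, an integer weight $w_i$, and a random outcome $X_i\in\{0,1\}$ that is revealed by paying $c_i$. The outcomes are independent, with known probabilities $p_i^b=\Pr[X_i=b]\in(0,1)$. Complementing an outcome changes the sign of its weight and shifts the score by a constant, so we assume $w_i>0$. Let $W=w([n])$. Given integers $0=\alpha_1<\dots<\alpha_{B+1}=W+1$, the \emph{class} $f(x)$ of $x\in\{0,1\}^n$ is the index $j$ with $\alpha_j\le\sum_iw_ix_i<\alpha_{j+1}$. Halfspace evaluation is the case $B=2$.

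A set $S$ \emph{resolves} $x$ if the outcomes on $S$ determine $f(x)$. A policy tests items until the tested set resolves $X$. We let $\OPT$ denote the minimum expected cost of an adaptive policy.

A possibly random list is \emph{universal} if its distribution does not depend on the thresholds $\alpha_j$. Items of cost zero can be put at the front of any list, and their outcomes merely shift the thresholds. So we assume $c_i>0$ in the upper bounds.

\subsection{Results and Techniques}

Our first result strengthens the main theorem of~\cite{GGN}.

\begin{theorem}\label{thm:main}
A randomized $O(n\log n)$-time algorithm for \ssc\ finds a universal list of expected cost at most $19.8\cdot\OPT$. A deterministic $O(n\log n)$-time algorithm finds a universal list of expected cost at most $30\cdot\OPT$.
\end{theorem}

In particular, every instance has a fixed list of cost at most $19.8\cdot\OPT$. When there are few different weights we can do better.

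\begin{theorem}\label{thm:unit}
If the weights take $m$ distinct values, a randomized polynomial-time algorithm finds a universal list of expected cost at most $2m\cdot\OPT$. For unit weights, a list of cost at most $2\cdot\OPT$ can be found deterministically with $O(n^3)$ arithmetic operations.
\end{theorem}

Nielsen, Rohwedder and Schewior~\cite[Theorem~1]{NRS25} proved that the adaptivity gap of $k$-of-$n$ functions, which are the unit-weight instances with $B=2$, equals $2$. Hence \emph{the adaptivity gap of unit-weight \ssc, and of evaluating symmetric Boolean functions, is exactly $2$}. To our knowledge, no ratio below $3+2\sqrt2$ was known for these problems, even for adaptive algorithms.

It is natural to hope that the factor $2$ holds for all weights. It does not.

\begin{theorem}\label{thm:lower}
There is an instance of halfspace evaluation on which every list has expected cost greater than $5.99\cdot\OPT$.
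\end{theorem}

So no non-adaptive algorithm can match the ratio $3$ of the adaptive halfspace algorithm in~\cite{DHK16}. We do not determine the exact gap for general weights.

\paragraph{Overview of techniques.}
To certify a class, a policy needs enough weight among the tests with outcome $1$ and enough among those with outcome $0$. Call $c_i/p_i^b$ the \emph{price} of item $i$ for outcome $b$. If we charge this price when $X_i=b$, and nothing otherwise, the expected cost of every policy is unchanged. This lets us compare with a deterministic knapsack cover on each realization.

For Theorem~\ref{thm:main} we run one queue per outcome. Each queue prefers items with a high ratio of weight to price, but it ignores an item until the elapsed time is a fixed multiple of its price. The delay limits how much is lost on the last item. We do not group items into phases or use concentration bounds. Instead we compare realizations that differ in a single outcome. This comparison goes in the right direction unless the outcome changes the class, in which case every policy has to pay for the item.

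For Theorem~\ref{thm:unit} we use the optimal cost of the remaining instance as a potential. An induction on the optimal decision tree shows that the items of lowest price, taken together, always reduce this potential at an adequate rate. No explicit lower bound on $\OPT$ is needed.

For Theorem~\ref{thm:lower}, free tests tell an adaptive policy which outcome it needs and at what scale. A list has to hedge over both outcomes and all scales.

\subsection{Related Work}

For $k$-of-$n$ functions, an optimal adaptive policy can be built from the two orders by price~\cite{BD81}. Gkenosis et al.~\cite{GGHK18} gave adaptive $O(\log W)$- and $O(B)$-approximations for \ssc, and proposed interleaving the two orders in the unit-weight case. Plank and Schewior~\cite{PS24} and Liu~\cite{Liu22} showed that such interleaving has ratio $6$, and~\cite{PS24} reached $3+2\sqrt2$ by adding the order by cost. When costs and weights are both unit, the ratio $2$ was already known~\cite{GHKL22}, and the best list admits a PTAS~\cite{NRS25}.

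Several of our ingredients come from earlier work. The algorithm of Section~\ref{sec:unit} is a randomized form of the interleaving in~\cite{GGHK18}; what is new is the analysis. It picks an item with probability inversely proportional to its cost, as in Pitt's vertex cover algorithm~\cite{Pitt85}. The delay rule of Section~\ref{sec:alg} is a continuous-time counterpart of the critical scale of Jiang, Li, Liu and Singla~\cite{JLLS20}, on which~\cite{GGN} also relies. Poisson clocks have been used in other ordering problems, for example in~\cite{BHZ25}. The independence behind our use of prices is the ``neighbor property'' of Deshpande, Hellerstein and Kletenik~\cite{DHK16}. Our lower bound takes the idea of free tests from~\cite{NRS25}, and its distribution over scales is the one familiar from online bidding~\cite{CKNY08}.

\subsection{Organization}

Section~\ref{sec:prelim} derives lower bounds on $\OPT$. They are used in Section~\ref{sec:alg} to prove Theorem~\ref{thm:main}. Sections~\ref{sec:unit} and~\ref{sec:lower} prove Theorems~\ref{thm:unit} and~\ref{thm:lower}, and each can be read on its own.

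\section{Preliminaries on Prices and Covers}\label{sec:prelim}

For $b\in\{0,1\}$, let $\mu_i^b=c_i/p_i^b$ be the $b$-\emph{price} of item $i$, and let $w_i/\mu_i^b$ be its $b$-\emph{density}. A realization $x$ of class $j$ has two \emph{demands},
\[
d_1(x)=\alpha_j\qquad\text{and}\qquad d_0(x)=W-\alpha_{j+1}+1.
\]
A set $S$ \emph{meets demand $b$} if its items with outcome $b$ have total weight at least $d_b(x)$. It resolves $x$ exactly when it meets both demands. A $b$-\emph{cover} is a subset of $\{i:x_i=b\}$ that meets demand $b$. Let $C_b(x)$ be a $b$-cover of minimum $b$-price, and let $\Lambda_b(x)=\mu^b(C_b(x))$.

Item $i$ is \emph{pivotal} at $x$ if flipping $x_i$ changes the class. Let $\Pi(x)$ be the set of pivotal items. Whether $i\in\Pi(x)$ does not depend on $x_i$. A pivotal item with outcome $b$ lies in every $b$-cover, because otherwise both demands would still be met after flipping it. We write
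\[
\Lambda_b'(x)=\mu^b\big(C_b(x)\setminus\Pi(x)\big).
\]
We will use the following fact twice.
\begin{equation}\label{eq:mono}
\text{If $i\notin\Pi(x)$, then changing $x_i$ from $1-b$ to $b$ does not increase $\Lambda_b$.}
\end{equation}
Indeed, the demands do not change, so every old $b$-cover is still a $b$-cover.

Let $O$ be the random set tested by an optimal deterministic adaptive policy. It always contains $\Pi(X)$. We split the optimal cost as $\OPT=V+N$, where
\[
V=\E\big[c(\Pi(X))\big]\qquad\text{and}\qquad N=\E\big[c(O\setminus\Pi(X))\big].
\]

\begin{lemma}\label{lem:opt}
For each $b$ we have $\E[\Lambda'_b]\le N$ and $\E[\Lambda_b]\le N+V$. Moreover,
\[
\E[\max(\Lambda_0,\Lambda_1)]\le N+2V.
\]
\end{lemma}

\begin{proof}
The events $i\in O$ and $i\in\Pi(X)$ depend only on the outcomes $X_{-i}$ of the other items. For any such event $A$,
\begin{equation}\label{eq:price}
\E\big[\mu_i^b\,\one[X_i=b]\,\one_A\big]=c_i\Pr[A].
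\end{equation}
The set $O^b=\{i\in O:X_i=b\}$ is a $b$-cover. Both $O^b$ and $C_b$ contain every pivotal item with outcome $b$, so $\Lambda_b'\le\mu^b(O^b\setminus\Pi)$. By~\eqref{eq:price}, $\E[\Lambda_b']\le N$ and $\E[\Lambda_b-\Lambda_b']=V$.

For the last claim, let $D(x)=1$ if $\Lambda_1(x)\ge\Lambda_0(x)$, and $D(x)=0$ otherwise. Then
\[
\max(\Lambda_0,\Lambda_1)\le\sum_{i\in O}\mu_i^{D}\,\one[X_i=D].
\]
Fix $i$ and a value of $X_{-i}$ for which $i\in O$. Let $x^0$ and $x^1$ be the two completions, with $x^b_i=b$. The conditional expectation of the term for $i$ is
\[
c_i\big(\one[D(x^1)=1]+\one[D(x^0)=0]\big)\le 2c_i.
\]
If $i$ is not pivotal and $D(x^1)=1$, then~\eqref{eq:mono} gives
\[
\Lambda_1(x^0)\ge\Lambda_1(x^1)\ge\Lambda_0(x^1)\ge\Lambda_0(x^0),
\]
so $D(x^0)=1$. Hence a non-pivotal item contributes at most $c_i$. Summing over $i$ completes the proof.
\end{proof}

\section{Score Classification Algorithm for General Weights}\label{sec:alg}

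Algorithm~\ref{alg:main} builds a list by simulating two queues in continuous time. It has a parameter $a>1$. The simulation performs no tests, so the list is independent of $X$. It also never looks at the thresholds.

\begin{algorithm}[h]
\caption{Non-adaptive algorithm for \ssc}\label{alg:main}
\begin{algorithmic}[1]
\State for each item $i$ and $b\in\{0,1\}$, draw an independent exponential $\xi_i^b$ with mean $c_i$
\State release item $i$ to queue $b$ at time $a\mu_i^b$
\While{some item is unlisted, as time $t$ increases from $0$, each queue $b$}
\State lets its \emph{head} $h_b(t)$ be its released unlisted item of largest $b$-density, if there is one
\State works on $h_b(t)$ at unit speed
\State appends item $i$ to the list when its total work on $i$ reaches $\xi_i^b$
\EndWhile
\State \Return the list
\end{algorithmic}
\end{algorithm}

Ties are broken by index. The heads change only at the $2n$ releases and the $n$ appends, so two priority queues give running time $O(n\log n)$.

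Let $S_t$ be the set of items listed strictly before time $t$, and let $t_i$ be the time at which $i$ is listed. The exponential distribution is memoryless, so queue $b$ appends its head $i$ at rate $1/c_i$. Consequently, if $Y_t$ is a bounded process determined by $X$ and the history before time $t$ (that is, predictable), then
\begin{equation}\label{eq:clock}
\E\int_0^\infty Y_t\,\one[h_b(t)=i]\,dt\;=\;c_i\,\E\big[Y_{t_i}\,\one[\text{queue $b$ appends $i$}]\big].
\end{equation}

Let $T_b$ be the time at which the listed items first meet demand $b$ for $X$, with $T_b=0$ if $d_b(X)\le0$. Let $T=\max(T_0,T_1)$. Its mean is finite, because the simulation ends by time $a\max_{i,b}\mu_i^b+\sum_{i,b}\xi_i^b$.

\begin{lemma}\label{lem:cost}
The expected cost of the list is at most $2\,\E[T]$.
\end{lemma}

\begin{proof}
Item $i$ is tested exactly when $S_{t_i}$ does not resolve $X$. Apply~\eqref{eq:clock} with $Y_t=\one[S_t\text{ does not resolve }X]$, which vanishes for $t>T$, and sum over $i$ and $b$.
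\end{proof}

By time $a\Lambda_b$, all of $C_b$ has been released to queue $b$. Most of the analysis goes into bounding the additional time
\[
\Delta_b=\E\big[(T_b-a\Lambda_b)^+\big].
\]
Let $V_b$ be the expected time for which the head of queue $b$ is pivotal at $X$. Each item is appended exactly once, so~\eqref{eq:clock} with $Y_t=\one[i\in\Pi(X)]$ gives $V_0+V_1=V$.

\begin{lemma}[Key lemma]\label{lem:key}
For each $b$ we have $\Delta_b\le V_b+N+\frac1a\E[T_b]$.
\end{lemma}

We first use this lemma to derive the approximation ratio.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:opt}, $\E[T_b]\le a(N+V)+\Delta_b$. Substituting into Lemma~\ref{lem:key} gives
\[
\Delta_b\le\tfrac a{a-1}\,(2N+V+V_b),\qquad\text{so}\qquad \Delta_0+\Delta_1\le\tfrac a{a-1}\,(4N+3V).
\]
Using Lemma~\ref{lem:opt} again,
\[
\E[T]\le a\,\E[\max(\Lambda_0,\Lambda_1)]+\Delta_0+\Delta_1\le\Big(a+\frac{4a}{a-1}\Big)N+\Big(2a+\frac{3a}{a-1}\Big)V.
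\]
For $a=20/9$ the two coefficients are $940/99$ and $980/99$, both less than $9.9$. The bound $19.8\cdot\OPT$ now follows from Lemma~\ref{lem:cost}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

Fix $b$, and write $\mu$ for $\mu^b$. Call time $t$ \emph{active} for $x$ if $t\ge a\Lambda_b(x)$ and $S_t$ does not meet demand $b$ for $x$. Then $\Delta_b$ is the expected total length of the active times. At an active time, $C_b(x)$ has been released to queue $b$ and is not contained in $S_t$. So queue $b$ has a head. Active times with a pivotal head contribute at most $V_b$ to $\Delta_b$.

To handle the other active times, let $F$ be the set of non-pivotal items with outcome $b$ that queue $b$ appends at an active time.

\begin{lemma}\label{lem:charge}
The expected length of the active times with a non-pivotal head is at most $\E[\mu(F)]$.
\end{lemma}

\begin{proof}
Fix an item $i$, and let $Y_t(x)=\one[t\text{ is active for }x\text{ and }i\notin\Pi(x)]$. Fix also a run of the simulation and a time $t$ with $h_b(t)=i$. Then $i\notin S_t$.

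Suppose that $Y_t(x)=1$ and $x_i=1-b$, and change $x_i$ to $b$. Item $i$ remains non-pivotal. The demands and the outcomes on $S_t$ are unchanged, and by~\eqref{eq:mono} $\Lambda_b$ does not increase. So $Y_t$ still equals $1$. Taking expectations over $X$ alone, we get
\[
\E_X[Y_t]\;\le\;\E_X[Y_t\mid X_i=b]\;=\;\E_X\big[Y_t\,\one[X_i=b]\big]/p_i^b.
\]
Now integrate over the times with $h_b(t)=i$, average over the run, and apply~\eqref{eq:clock}:
\[
\E\int_0^\infty Y_t\,\one[h_b(t)=i]\,dt\;\le\;\frac{c_i}{p_i^b}\Pr[i\in F]\;=\;\mu_i\Pr[i\in F].
\]
Summing over $i$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:greedy}
With probability one, $\mu(F)\le\Lambda_b'+T_b/a$.
\end{lemma}

\begin{proof}
We may assume $F\neq\emptyset$. Then some time is active, so $a\Lambda_b\le T_b$. Let $\ell$ be the item listed at time $T_b$, and let $S$ be the set of items with outcome $b$ listed before it. Then $F\setminus\{\ell\}\subseteq S$. Put $C=C_b(X)$ and $A=C\setminus S$. Since $C$ meets demand $b$ and $S$ does not,
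\[
w(S\setminus C)<w(A).
\]

Consider an item of $F\setminus(C\cup\{\ell\})$. When it was appended, it was the head of queue $b$, and every item of $A$ was released and unlisted. So its density is at least that of every item of $A$. All these items lie in $S\setminus C$, so together they weigh less than $A$. It follows that
\[
\mu\big(F\setminus(C\cup\{\ell\})\big)\le\mu(A).
\]

The remaining items of $F\setminus\{\ell\}$ lie in $(C\cap S)\setminus\Pi$. Also, $S\cup\{\ell\}$ is a $b$-cover, so $A$ contains no pivotal item except possibly $\ell$. Therefore
\[
\mu(F\setminus\{\ell\})\le\mu\big((C\cap S)\setminus\Pi\big)+\mu(A)\le\Lambda_b'+\mu_\ell\,\one[\ell\in\Pi].
\]
The sets $F$ and $\Pi$ are disjoint, so $\mu(F)\le\Lambda_b'+\mu_\ell\,\one[\ell\in F\cup\Pi]$.

If $\ell\in F$, then $\ell$ was released to queue $b$ by time $T_b$, so $\mu_\ell\le T_b/a$. If $\ell\in\Pi$, then $\ell\in C$, so $\mu_\ell\le\Lambda_b\le T_b/a$.
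\end{proof}

Lemmas~\ref{lem:charge} and~\ref{lem:greedy}, together with $\E[\Lambda_b']\le N$, give Lemma~\ref{lem:key}. \qed

\subsection{A Deterministic Variant}

Keep the same release times, but let each queue run without regard to the other. Whenever queue $b$ is free, it starts the released item of largest $b$-density that it has not yet started, waiting if there is none. It finishes item $i$ after exactly $c_i$ time units. We list the items in order of their earliest finishing time in either queue. This takes $O(n\log n)$ time and does not use the thresholds.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Now let $T_b$ be the first time at which the items finished by queue $b$ meet demand $b$. The items that a queue has finished by time $t$ cost at most $t$. So the list costs at most $2\max(T_0,T_1)\le2(T_0+T_1)$.

Fix $b$. Call item $i$ \emph{active} if queue $b$ starts it at a time $t\ge a\Lambda_b$ and the items before it in that queue do not meet demand $b$. An item started before time $a\Lambda_b$ has $c_i\le\mu_i^b\le\Lambda_b$, so it is finished by time $(a+1)\Lambda_b$. The queue is never idle between $a\Lambda_b$ and $T_b$. Hence
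\[
T_b\le(a+1)\Lambda_b+c(\text{active items}).
\]

The pivotal active items cost at most $V$ in expectation. Let $F$ be the set of non-pivotal active items with outcome $b$. Starting times do not depend on $X$. So, by~\eqref{eq:mono}, a non-pivotal active item stays active when its outcome is changed to $b$. As in Lemma~\ref{lem:charge}, the non-pivotal active items therefore cost at most $\E[\mu^b(F)]$ in expectation.

The proof of Lemma~\ref{lem:greedy} applies with the order of queue $b$ in place of the list, comparing densities at starting times. It gives $\mu^b(F)\le\Lambda_b'+T_b/a$. Using Lemma~\ref{lem:opt},
\[
\E[T_b]\le(a+1)\OPT+V+N+\E[T_b]/a.
\]
For $a=3$ this gives $\E[T_b]\le7.5\cdot\OPT$, so the list has expected cost at most $30\cdot\OPT$.
\end{proof}

\section{Score Classification with Few Distinct Weights}\label{sec:unit}

We now prove Theorem~\ref{thm:unit}. Let $S$ be the set of items listed so far. For each weight $\omega$ that occurs outside $S$ and each $b\in\{0,1\}$, let $h(\omega,b)$ be the item of weight $\omega$ outside $S$ with the smallest $b$-price. Ties are broken by index. Let $\cH(S)$ be the multiset of these \emph{heads}, with one entry for each pair $(\omega,b)$. Thus $|\cH(S)|\le2m$.

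\begin{algorithm}[h]
\caption{Non-adaptive algorithm for $m$ distinct weights}\label{alg:unit}
\begin{algorithmic}[1]
\State $S\gets\emptyset$
\While{$S\ne[n]$}
\State choose an entry $h$ of $\cH(S)$ with probability proportional to $1/c_h$
\State append $h$ to the list and add it to $S$
\EndWhile
\State \Return the list
\end{algorithmic}
\end{algorithm}

A \emph{state} $\sigma$ consists of a set of tested items and their outcomes. It is \emph{resolved} if it determines the class. For an untested item $i$, let $\sigma+i$ be the random state reached by testing $i$. Let $U(\sigma)$ be the minimum expected cost of finishing adaptively from $\sigma$. So $U(\sigma)=0$ if $\sigma$ is resolved, and otherwise
\[
U(\sigma)=\min_j\big(c_j+\E[U(\sigma+j)]\big).
\]
Define the \emph{gain} of item $i$ as
\[
G_i(\sigma)=U(\sigma)-\E[U(\sigma+i)].
\]
Gains are nonnegative, since a policy that is told $X_i$ for free can imitate one that is not.

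\begin{lemma}[Key lemma]\label{lem:gain}
If $\sigma$ is an unresolved state with tested set $S$, then
\[
\sum_{h\in\cH(S)}\frac{G_h(\sigma)}{c_h}\ge1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Consider one step of the policy from an unresolved state $\sigma$, and let $Z=\sum_{h\in\cH(S)}1/c_h$. The expected cost of the step is $|\cH(S)|/Z\le2m/Z$. By Lemma~\ref{lem:gain}, the expected decrease in $U$ is
\[
\sum_{h\in\cH(S)}\frac{G_h(\sigma)}{c_hZ}\ge\frac1Z.
\]
The potential $U$ starts at $\OPT$ and ends at $0$. Summing over the steps bounds the expected cost by $2m\cdot\OPT$.

Now suppose the weights are unit. Every set $S$ that Algorithm~\ref{alg:unit} can reach is the union of a prefix of the order by $\mu^0$ and a prefix of the order by $\mu^1$. So there are at most $(n+1)^2$ such sets. Form an acyclic graph on them, with an arc from $S$ to $S\cup\{h\}$ for each head $h$. Give this arc the length
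\[
c_h\Pr[S\text{ does not resolve }X].
\]
A path from $\emptyset$ to $[n]$ is a list, and its length is the expected cost of that list. Algorithm~\ref{alg:unit} samples a path of expected length at most $2\cdot\OPT$, so a shortest path is at least as good.

The distribution of $\sum_{i\in S}X_i$ can be obtained from that of any predecessor of $S$ with $O(n)$ operations, and it determines the lengths of the arcs leaving $S$. The total work is $O(n^3)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gain}}

We use induction on the number of untested items. Let $j$ be an optimal first test from $\sigma$, so that $G_j(\sigma)=c_j$. If $j$ is a head, its term alone equals $1$ and we are done. This covers the base case of one untested item.

Suppose that $j$ is not a head. Then $\cH(S\cup\{j\})=\cH(S)$, and we denote this multiset by $\cH$. Let $r_i$ be the probability that $\sigma+i$ is resolved. From $\sigma+h$, one possible policy is to test $j$, unless the state is already resolved, and then to continue optimally. Hence
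\[
\E[U(\sigma+h)]\le(1-r_h)\,c_j+\E[U(\sigma+h+j)].
\]
Subtracting this from $U(\sigma)=c_j+\E[U(\sigma+j)]$ gives
\[
G_h(\sigma)\ge r_h\,c_j+\E[G_h(\sigma+j)].
\]
Divide by $c_h$ and sum over $\cH$. Applying the induction hypothesis whenever $\sigma+j$ is unresolved, we obtain
\begin{equation}\label{eq:ind}
\sum_{h\in\cH}\frac{G_h(\sigma)}{c_h}\ge c_j\sum_{h\in\cH}\frac{r_h}{c_h}+(1-r_j).
\end{equation}

All items of weight $w_j$ affect the score in the same way. So whether outcome $b$ on such an item resolves $\sigma$ does not depend on which item it is. Let $e_b\in\{0,1\}$ indicate that it does. By the choice of the heads,
\[
\frac{r_j}{c_j}=\frac{e_0}{\mu_j^0}+\frac{e_1}{\mu_j^1}\le\frac{e_0}{\mu^0_{h(w_j,0)}}+\frac{e_1}{\mu^1_{h(w_j,1)}}\le\sum_{h\in\cH}\frac{r_h}{c_h}.
\]
Thus the right side of~\eqref{eq:ind} is at least $1$. \qed

\section{Lower Bound for Halfspace Evaluation}\label{sec:lower}

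In this section we prove Theorem~\ref{thm:lower}. The instance uses some zero costs and zero probabilities; an item of probability zero must still be tested before its outcome can be used in a certificate. This is only a convenience. There are finitely many deterministic policies, and the cost of each is continuous in the costs and probabilities, so a strict bound survives a small perturbation.

Set $\lambda=0.64$ and $\varepsilon=10^{-4}$. Fix constants $\delta\in(0,1)$ and $s_0\ge2$ such that
\begin{equation}\label{eq:const}
\frac1{1-\delta}\le1+\frac\varepsilon2\qquad\text{and}\qquad 3+2\ln\frac u2\le\frac{\varepsilon u}2\quad\text{for all }u\ge s_0.
\end{equation}
Let $K\ge s_0$ be a large integer. Let $M\ge K/\delta$ be an integer that is sufficiently large in terms of $K$, and let $g=6M$.

\paragraph{Paid items.}
For each \emph{level} $k\in[K]$ there are:
\begin{itemize}
\item $M$ \emph{light} items of cost $\delta$ and weight $2g^k$, each equal to $1$ with probability $\delta/k$;
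\item one \emph{heavy} item of cost $k+1$ and weight $2g^{K+k}$, equal to $1$ with probability $0$.
\end{itemize}
Let $W'$ be the total weight of the paid items. For each $e\in[2K]$, the paid items of weight less than $2g^e$ together weigh at most $0.4\,g^e$.

\paragraph{Free items.}
There are items $Q$, $Y_1,\dots,Y_K$ and $Z_1,\dots,Z_K$ of cost zero. The halfspace holds when the score of the paid items is at least
\[
\theta=(W'+1)\,Q+\sum_kg^kY_k-\sum_kg^{K+k}Z_k.
\]
The outcomes of the free items lead to one of three situations.
\begin{itemize}
\item \emph{Scenario $(1,k)$:} $Q=0$, all the $Z$'s are zero, and $k$ is the largest index with $Y_k=1$. Then $g^k\le\theta\le1.2\,g^k$. The halfspace is certified true exactly when a light item of level at least $k$ shows a $1$. It cannot be certified false while a light item of level $K$ is untested.
\item \emph{Scenario $(0,k)$:} $Q=1$, and $k$ is the largest index with $Z_k=1$. The halfspace is false. Certifying this needs zeros of total weight $W'-\theta+1$, which lies between $0.8\,g^{K+k}$ and $1.2\,g^{K+k}$. So testing ends exactly when a heavy item of level at least $k$ is tested.
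\item In all other cases $\theta\le0$ or $\theta>W'$, and no paid test is needed.
\end{itemize}

Let $\pi_k=\frac1{k(k+1)}$, and set
\[
\Pr[Y_k=1]=\Pr[Z_k=1]=\frac{\pi_k}{\frac1{K+1}+\pi_1+\dots+\pi_k}.
\]
In each of the two sequences, the largest index of a $1$ is then $k$ with probability $\pi_k$, and there is no $1$ with probability $\frac1{K+1}$. Choose the distribution of $Q$ so that $\Pr[Q=1]/\Pr[Q=0]=\lambda/(K+1)$. With $\gamma=\Pr[Q=0]/(K+1)$, scenario $(1,k)$ has probability $\gamma\pi_k$ and scenario $(0,k)$ has probability $\gamma\lambda\pi_k$.

\begin{lemma}\label{lem:adaptive}
$\OPT\le\gamma(1+\lambda)(1+\ln K)$.
\end{lemma}

\begin{proof}
Test the free items first. In scenario $(0,k)$, test the heavy item of level $k$, at cost $k+1$. In scenario $(1,k)$, test light items of level $k$ until one shows a $1$, and test everything if none does. The expected cost is then at most
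\[
k+(1-\delta/K)^M\big(KM\delta+K(K+1)\big),
\]
which is at most $k+1$ for large $M$. Finally, $\sum_k(k+1)\pi_k\le1+\ln K$.
\end{proof}

\begin{lemma}[Key lemma]\label{lem:list}
Every list has expected cost at least $\gamma\,\big(9.826\,(1-\varepsilon)-o(1)\big)\ln K$, where the $o(1)$ term depends only on $K$ and vanishes as $K\to\infty$.
\end{lemma}

Theorem~\ref{thm:lower} follows from these two lemmas, because $9.826\,(1-\varepsilon)/1.64>5.99$.

\subsection{Proof of Lemma~\ref{lem:list}}

Moving the free items to the front of a list does not increase its cost, so assume they come first. Let $P$ be the shortest prefix of the paid items with $c(P)\ge K$. Then $c(P)\le2K+1$.

We track two quantities along $P$. Let $u=s_0+s$, where $s$ is the cost of the light items listed so far. Let $v$ be one plus the highest level of a heavy item listed so far, with $v=1$ if there is none. Write $u_i,v_i$ for their values just before item $i$.

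\begin{lemma}\label{lem:alive}
Each item $i\in P$ is tested with probability at least
\[
\gamma\Big((1-\varepsilon)\Big(\frac4{u_i}+\frac\lambda{v_i}\Big)-\frac{1+\lambda}{K+1}\Big).
\]
\end{lemma}

\begin{proof}
Write $u,v,s$ for the values just before $i$. The scenarios $(0,k)$ with $k\ge v$ are unresolved, and their total probability is $\gamma\lambda\big(\frac1v-\frac1{K+1}\big)$.

Since $s<K\le M\delta$, some light item of level $K$ is untested. So scenario $(1,k)$ is unresolved with conditional probability $e^{-\eta_k}$, where $\eta_k$ is the sum of $-\ln(1-\delta/k')$ over the listed light items of levels $k'\ge k$. An item of level $k'$ appears in $k'$ of these sums, so
\[
\sum_k\eta_k\le\frac s{1-\delta}.
\]
Put $\eta(z)=\eta_{\lfloor z\rfloor}$ and $\nu=u/2$, so that $1\le\nu\le K$. The inequality $e^y\ge1+y$ gives
\[
\frac{e^{-\eta(z)}}{z^2}\ge\frac{1+2\ln(\nu/z)-\eta(z)}{\nu^2}\quad(z\le\nu),\qquad
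\frac{e^{-\eta(z)}}{z^2}\ge\frac1{z^2}-\frac{\eta(z)}{\nu^2}\quad(z\ge\nu).
\]
Integrating these bounds and then using~\eqref{eq:const},
\begin{align*}
\sum_k\pi_ke^{-\eta_k}=\int_1^{K+1}\frac{e^{-\eta(z)}}{z^2}\,dz
&\ge\frac4\nu-\frac{3+2\ln\nu+s/(1-\delta)}{\nu^2}-\frac1{K+1}\\
&\ge\frac8u-\frac{4(1+\varepsilon)}u-\frac1{K+1}.
\end{align*}
Adding the contributions of the two kinds of scenario proves the lemma.
\end{proof}

Let $\Sigma=\sum_{i\in P}c_i\,(4/u_i+\lambda/v_i)$. By Lemma~\ref{lem:alive}, the list has expected cost at least $\gamma\big((1-\varepsilon)\Sigma-4\big)$. We bound $\Sigma$ using the potential
\[
\Phi(u,v)=4\ln u+5.826\ln v+\lambda u/v.
\]

\begin{lemma}\label{lem:pot}
Each item $i\in P$ increases $\Phi$ by at most $c_i\,(4/u_i+\lambda/v_i)$.
\end{lemma}

\begin{proof}
A light item increases $u$ by its cost, and the claim follows from concavity of the logarithm. A heavy item that does not change $v$ does not change $\Phi$.

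Otherwise, a heavy item changes $v$ to $rv$ for some $r>1$, and its cost is $rv$. With $z=u/v$, the claim becomes
\[
5.826\ln r\le\lambda r+\frac{4r}z+\frac{\lambda z(r-1)}r.
\]
By the AM--GM inequality, the last two terms sum to at least $3.2\sqrt{r-1}$. So, with $y=\sqrt{r-1}$, it suffices to show that
\begin{equation}\label{eq:num}
5.826\ln(1+y^2)\le0.64\,(1+y^2)+3.2\,y.
\end{equation}
On $[0,1]$ the left side is convex, and hence at most $5.826\,y\ln2\le4.1\,y$. The right side is at least $4.48\,y$.

On $[1,\infty)$ the left side is concave, and its tangent at $y=1.6$ shows that it is at most $5.2369\,y-0.9813$. The right side of~\eqref{eq:num} exceeds this by $0.64\,y^2-2.0369\,y+1.6213$. This quadratic is positive, because $2.0369^2<4.149<4\cdot0.64\cdot1.6213$.
\end{proof}

Let $u^*,v^*$ be the values at the end of $P$. The function $\lambda z-5.826\ln z$ is bounded below on $z>0$. So Lemma~\ref{lem:pot} gives
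\[
\Sigma\ge\Phi(u^*,v^*)-\Phi(s_0,1)\ge9.826\ln u^*-O(1).
\]
We also have $\Sigma\ge4K/u^*$, since $c(P)\ge K$ and $u_i\le u^*$ for all $i\in P$.

If $u^*\le K/(3\ln K)$, the second bound gives $\Sigma\ge12\ln K$. Otherwise the first gives $\Sigma\ge9.826\ln K-O(\ln\ln K)$. This proves Lemma~\ref{lem:list}. \qed

\section{Conclusions}

With unit weights, testing in a fixed order loses a factor of exactly $2$ in the worst case, and a list achieving this factor can be found efficiently. With general weights the worst-case loss is strictly larger, and lies between $5.99$ and $19.8$. Its exact value remains open. Our upper bound is limited by the pivotal items, which are charged once for each outcome in Lemma~\ref{lem:opt}, so they are a natural place to look for an improvement.

\end{document}
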